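\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\fin}{\hfill$\blacksquare$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Small isoperimetric sets and optimal Sobolev inequalities on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\vspace{0.2cm}
\noindent{\bf Abstract}

Let $(M,F)$ be a closed Finsler manifold of dimension $n\ge2$ with a smooth measure. We prove that its isoperimetric profile satisfies
\[
I(v)=\min_{M}\left(n\kappa^{\frac1n}v^{1-\frac1n}+s\,v-\frac{\cR}{2(n+2)\kappa^{1/n}}\,v^{1+\frac1n}\right)+o(v^{1+\frac1n}),
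\]
where $\kappa$ is the volume of the unit ball, $s$ is a mean of the $S$-curvature and $\cR$ is an explicit extension of the scalar curvature. This locates the small minimizers of smooth elliptic surface energies and solves a problem of De Rosa and Neumayer \cite{DN}. We then decide Aubin's conjecture on the optimal Sobolev inequality for the Busemann--Hausdorff measure. In particular, for $n\geq3$ the theorem of Hebey and Vaugon \cite{HV} holds on $(M,F)$ if and only if the barycentres of the unit balls form a divergence-free vector field.
\vspace{0.3cm}\hrule

\section{Introduction and the main results}

On a closed Riemannian manifold, small isoperimetric sets and concentrating extremals of the Sobolev inequality are both governed by the scalar curvature, see \cite{D3}, \cite{Na} and the survey \cite{DH}. We study the two problems when the Euclidean norm is replaced by a norm which varies from point to point. This is the setting of Finsler geometry, and also that of a crystal in an inhomogeneous medium.

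Let $M$ be a closed connected manifold of dimension $n\ge2$, $m$ a smooth positive measure and $F$ a smooth, strongly convex Finsler metric, not necessarily reversible. Denote by $K_x\subset T_xM$ the unit ball, by $\Sigma_x$ its boundary and by $F^*$ the dual norm. Fix a Riemannian metric $g$ with volume measure $m$. The perimeter and the isoperimetric profile are
\[
P(E)=\int_{\partial^*E}F^*(x,\nu_E)\,d\mathcal H^{n-1}_g,\qquad I(v)=\min\{P(E):\ m(E)=v\},
\]
where $\nu_E$ is the outer unit conormal. They do not depend on $g$. Every smooth elliptic surface energy on $(M,g)$ has this form, with $K_x$ as its Wulff shape at $x$. Let $m_x$ be the Lebesgue measure induced by $m$ on $T_xM$ and set
\[
\kappa(x)=m_x(K_x),\qquad \kappa_0=\min_M\kappa,\qquad s(x)=\frac1{\kappa(x)}\,\dv_m\Big(\int_{K_x}y\,dm_x(y)\Big).
\]
By the Wulff inequality, the profile of $T_xM$ is $n\kappa(x)^{1/n}v^{1-1/n}$. The Busemann--Hausdorff measure is the one for which $\kappa\equiv\omega_n$, the volume of the Euclidean unit ball. If $\kappa$ is constant, $s$ is the divergence of the barycentre of $K_x$. If $F$ is reversible, $s\equiv0$.

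In the Riemannian case, small isoperimetric sets concentrate at maximum points of the scalar curvature, by the work of Druet \cite{D3} and Nardulli \cite{Na}. In the anisotropic case their shape is known. Figalli and Maggi \cite{FM} treated a fixed norm in $\R^n$ with a potential. De Rosa and Neumayer \cite{DN} proved that small minimizers on $M$ are smooth perturbations of a tangent Wulff shape, and Nardulli and Pratelli \cite{NP} obtained diameter bounds for small clusters. The position of the minimizers was left as an open problem in \cite[Remark 1.4]{DN}. The expectation stated there is that they concentrate where $\kappa$ is least and, if $\kappa$ is constant, where some weighted average of the sectional curvatures of $g$ is greatest.

Now let $1\le p<n$ and $p^*=\frac{np}{n-p}$. Denote by $A(n,p)$ the best constant in $\|u\|_{p^*}\le A\|\nabla u\|_p$ on $\R^n$, see \cite{Au} and \cite{Ta}. For $1\le\theta\le p$, consider the inequality
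\begin{equation}\label{sob}
\|u\|_{p^*}^\theta\le A^\theta\|F^*(du)\|_p^\theta+B\|u\|_p^\theta\qquad\text{for all }u\in W^{1,p}(M).
\end{equation}
Let $A_{opt}$ be the infimum of those $A>0$ for which (\ref{sob}) holds with some $B$. We call $\theta$ \emph{admissible} if the infimum is attained. Aubin \cite{Au} conjectured that $\theta=\min\{p,\frac p{p-1}\}$ is admissible on every closed Riemannian manifold. This was proved by Hebey and Vaugon \cite{HV} for $p=2$, by Aubin and Li \cite{AL} and Druet \cite{D1} for $p>1$, even with $\theta=\min\{p,2\}$, and by Druet \cite{D2} for $p=1$. On Finsler manifolds, sharp Sobolev inequalities are known under lower bounds for the weighted Ricci curvature, see Ohta \cite{Oh} and Krist\'aly \cite{Kr}. We know of no earlier result on admissibility in this setting.

One more invariant is needed. Let $S$ be the $S$-curvature of $(F,m)$, $\dot S$ its derivative along geodesics and $\Ric$ the Ricci curvature of $F$, see \cite{Sh}. Give $\Sigma_x$ the Riemannian metric induced by the fundamental tensor $g_y=\frac12\nabla_y^2F^2$, and the cone measure $\sigma$ defined by $dm_x=t^{n-1}dt\,d\sigma$. Write $\av{f}$ for the $\sigma$-average of $f$. Let $N_x$ be the space of functions $y\mapsto\nabla_yF(x,y)\cdot\xi$, $\xi\in T_xM$. Let $H_x$ consist of all $w\in W^{1,2}(\Sigma_x)$ which are $L^2(\sigma)$-orthogonal to $N_x$ and to the constants. Define
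\[
Q(w)=\av{|dw|^2-(n-1)w^2},\qquad q(x)=\max_{w\in H_x}\big(2\av{Sw}-Q(w)\big),
\]
\[
\cR=n\av{\Ric+3\dot S-3S^2}+n(n+2)\,q+\frac{(n+2)(3n+1)}{4n}\,s^2 .
\]
The maximum exists by Lemma \ref{hil} below. For a Riemannian metric and its volume measure, $\cR$ is the scalar curvature.

Our first result gives the profile and the position of small minimizers.

\begin{theorem}\label{t1}
As $v\to0$, one has $I(v)=\min_MG_v+o(v^{1+1/n})$, where
\[
G_v=n\kappa^{\frac1n}v^{1-\frac1n}+s\,v-\frac{\cR}{2(n+2)\kappa^{1/n}}\,v^{1+\frac1n}.
\]
Every sequence of isoperimetric sets with volumes tending to zero has a subsequence which shrinks to a point. Any such point $x_\infty$ has the following properties.

\noindent{\rm(a)} It minimizes $\kappa$.

\noindent{\rm(b)} It minimizes $s$ among the minimum points of $\kappa$.

\noindent{\rm(c)} If $\kappa$ is constant or $s\equiv0$, it maximizes $\cR$ among the points satisfying {\rm(a)} and {\rm(b)}.
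\end{theorem}

Part (a) confirms the first expectation of \cite{DN}. The second is correct if the integrand is parallel for $g$. Then $F$ and $g$ have the same geodesics, $S=0$, and
\[
\cR(x)=\frac{n+2}{\kappa}\int_{K_x}\Ric_g(y,y)\,dm_x(y).
\]
In general the relevant curvature is that of $F$, and the term $s$ takes precedence over it. For instance, if $K_x$ is the unit ball of $g$ translated by a small vector field $Z$, then $\kappa\equiv\omega_n$ and $s=\dv_gZ$. So the minimizers can be made to concentrate at any prescribed point, whatever $g$ is.

The function $s$ also decides the validity of the optimal Sobolev inequality.

\begin{theorem}\label{t2}
Let $1\le p<n$ and $1\le\theta\le p$. Then $A_{opt}=A(n,p)(\omega_n/\kappa_0)^{1/n}$, and $\theta=1$ is always admissible.

\noindent{\rm(a)} Let $1<\theta\le2$. Then $\theta$ is admissible if, for some constant $C$,
\begin{equation}\label{crit}
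|s|^{\frac{\theta}{\theta-1}}\le C(\kappa-\kappa_0)\quad\text{on }M.
\end{equation}
For $p^2<n$ this condition is also necessary.

\noindent{\rm(b)} If $s\equiv0$, every $\theta\le\min\{p,2\}$ is admissible. If moreover $\cR<0$ at the minimum points of $\kappa$, every $\theta\le p$ is admissible.

\noindent{\rm(c)} If $\kappa$ is constant and $s\not\equiv0$, then $\theta$ is admissible exactly when
\[
\begin{array}{ll}
\theta=1&\text{for } p\le\sqrt n,\\[1mm]
\frac1\theta\ge1+\frac1p-\frac{p-1}{n-p}\quad&\text{for }\sqrt n<p<\frac{n+1}2,\\[1mm]
\theta<p&\text{for } p=\frac{n+1}2,\\[1mm]
\theta\le p&\text{for } p>\frac{n+1}2 .
\end{array}
\]
\end{theorem}

Thus Aubin's conjecture holds on all closed reversible Finsler manifolds, for any smooth measure. For the Busemann--Hausdorff measure and $n\ge3$, the case $p=\theta=2$ holds if and only if $s\equiv0$. Translating the unit balls by $Z$ preserves this measure and changes $s$ into $s+\dv_mZ$. So the Hebey--Vaugon theorem fails for an open and dense set of Finsler metrics.

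The proof of Theorem \ref{t1} uses the regularity theorem of \cite{DN}. We write the minimizers as graphs over geodesic spheres, as Ye \cite{Ye} and Nardulli \cite{Na} do in the Riemannian case, and expand the perimeter in the manner of Fuglede \cite{Fu} and Neumayer \cite{Ne}. The new difficulty is that the mean curvature of a small Finsler sphere oscillates by an amount of order one. Geodesic balls are then not optimal to the required order, and the term $q$ measures what is gained by deforming them.

Theorem \ref{t2} is deduced by symmetrization. For this passage from the profile to Sobolev inequalities see \cite{Au}, \cite{D2} and \cite{MQ}. The error terms are absorbed by a bound for $|z|^pU^{p^*-p}$, where $U(z)$ is the symmetrized function. This is the kind of distance estimate used by Druet \cite{D1} and by Ceccon and Montenegro \cite{CM}. They obtain it by blow-up analysis, whereas for a symmetrized function it is elementary.

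We do not classify all admissible $\theta>2$ when $s\equiv0$. Nor do we give a necessary and sufficient condition when $\kappa$ is not constant and $p^2\ge n$.

\section{Proof of Theorem \ref{t1}}

The proof has three steps. Constants $c,C>0$ and error terms are uniform in $x\in M$. We write $B(x,\e)$ for the forward geodesic ball of $F$, and use polar coordinates $(t,y)\mapsto\exp_x(ty)$, with $t>0$ small and $y\in\Sigma_x$. Define $j$ and $\Phi$ by
\[
dm=j(t,y)\,t^{n-1}dt\,d\sigma,\qquad \Phi(t,y,\zeta)=F^*(\exp_x(ty),\,dt-t\zeta),\quad \zeta\in T_y^*\Sigma_x .
\]

\step{First step:} The functions $j$ and $\Phi$ are smooth up to $t=0$, also in $x$, and

\medskip
\noindent(a) $j=1-St+\big(\frac12S^2-\frac12\dot S-\frac16\Ric\big)t^2+O(t^3)$,

\medskip
\noindent(b) $\Phi=1+\frac12|\zeta|^2+O\big((t+|\zeta|)|\zeta|^2\big)$ for $|\zeta|\le1$,

\medskip
\noindent(c) $s=-\frac{2n}{n+1}\av S$,

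\medskip
\noindent(d) if $m(B(x,\e))=v=\kappa(x)\rho^n$, then $P(B(x,\e))=G_v(x)+\frac n2\kappa(x)q(x)\rho^{n+1}+O(\rho^{n+2})$.

\step{Proof of the first step:} In a chart, the geodesic with initial velocity $y\in\Sigma_x$ is $\gamma_y(t)=x+t\,e(t,x,y)$, with $e$ smooth and $e(0,x,y)=y$. If $y^\alpha$ are coordinates on $\Sigma_x$, the frame $(\partial_t,t^{-1}\partial_{y^\alpha})$ is therefore smooth and nondegenerate up to $t=0$. The same is true of its dual $(dt,t\,dy^\alpha)$. This gives the smoothness of $j$ and $\Phi$, and $j(0,y)=1$.

Recall from \cite{Sh} that the distortion $\tau$ is defined by $m_x=e^{-\tau(y)}\mathrm{vol}_{g_y}$, and that $S(y)$, $\dot S(y)$ are the first two derivatives of $\tau(\gamma_y'(t))$ at $t=0$. Take $n-1$ normal Jacobi fields along $\gamma_y$ which vanish at $0$ and have orthonormal initial derivatives. By the Jacobi equation, they span the $g_{\gamma_y'}$-volume $t^{n-1}(1-\frac16\Ric(y)t^2+O(t^3))$. Hence
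\[
j=e^{\tau(y)-\tau(\gamma_y'(t))}\big(1-\tfrac16\Ric(y)t^2+O(t^3)\big),
\]
which is (a).

By the Gauss lemma, $F^*(dt)=1$ and the Legendre transform of $dt$ is $\partial_t$. So $\Phi(t,y,0)=1$ and $\partial_\zeta\Phi(t,y,0)=0$. The Hessian of $\frac12(F^*)^2$ at $\nabla_yF$ is $g_y^{-1}$, and $y$ is $g_y$-orthogonal to $T_y\Sigma_x$. Thus $\partial_\zeta^2\Phi(0,y,0)$ is the dual metric of $\Sigma_x$, and (b) follows.

For (c), take a chart in which $m$ is Lebesgue measure and write the geodesic spray as $\mathcal X=y^i\partial_{x^i}-2\Gamma^i\partial_{y^i}$. In such a chart $S=\partial\Gamma^i/\partial y^i$, see \cite{Sh}. So $\mathcal X$ has divergence $-2S$ with respect to $dx\,dy$. It is of class $C^1$ and tangent to $\{F=1\}$. For every test function $f(x)$, the divergence theorem gives
\[
\int_{\{F\le1\}}\big(df(y)-2fS\big)\,dx\,dy=0 .
\]
Hence $\kappa s=-2\int_{K_x}S\,dy$. Since $S$ is homogeneous of degree one and $\sigma(\Sigma_x)=n\kappa$, we get (c).

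Finally, put $\alpha=\frac{\av S}{n+1}=-\frac s{2n}$ and $\lambda=\av{\frac12S^2-\frac12\dot S-\frac16\Ric}$. By (a),
\[
P(B(x,\e))=n\kappa\e^{n-1}\big(1-(n+1)\alpha\e+\lambda\e^2+O(\e^3)\big),
\]
\[
\rho^n=\e^n\big(1-n\alpha\e+\tfrac{n}{n+2}\lambda\e^2+O(\e^3)\big).
\]
In particular $\e=\rho+\alpha\rho^2+O(\rho^3)$, and
\begin{align*}
\frac{P(B(x,\e))}{n\kappa\rho^{n-1}}&=1-2\alpha\e+\Big(\frac{3\lambda}{n+2}-\frac{3(n-1)}2\alpha^2\Big)\e^2+O(\e^3)\\
&=1-2\alpha\rho+\Big(\frac{3\lambda}{n+2}-\frac{3n+1}2\alpha^2\Big)\rho^2+O(\rho^3).
\end{align*}
The coefficient of $\rho^2$ equals $\frac q2-\frac{\cR}{2n(n+2)}$. This proves (d).\fin

\medskip
For $w\in C^1(\Sigma_x)$, set $E_w=\{\exp_x(ty):\ y\in\Sigma_x,\ 0\le t<\e(1+w(y))\}$. Denote by $\|w\|$ the norm of $W^{1,2}(\Sigma_x)$. We need the following consequence of a theorem of Hilbert.

\begin{lemma}\label{hil}
The constants are orthogonal to $N_x$, and $Q(w)\ge c\|w\|^2$ on $H_x$. The maximum defining $q(x)$ is attained at a unique $\psi_x\in H_x$, which is bounded in $C^1$ uniformly in $x$. The function $q$ is continuous.
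\end{lemma}

\step{Proof of Lemma \ref{hil}.} The metric of $\Sigma_x$ is its centro-affine metric. Hilbert's theorem states that, for a smooth convex body of positive curvature with the origin in its interior, the two lowest eigenvalues of $\av{|dw|^2}$ relative to $\av{w^2}$ are $0$ and $n-1$. Their eigenspaces are exactly the constants and $N_x$. See \cite[Section 5]{KM}, where $\Sigma_x$ is parametrized by its Gauss map. The next eigenvalue depends continuously on $x$, so $Q$ is uniformly coercive on $H_x$.

Hence $\psi_x$ exists, is unique and depends continuously on $x$ in $W^{1,2}$, since the forms and the $n+1$ linear constraints do. It solves a linear elliptic equation whose right-hand side is the $L^2$-projection of $S$ orthogonal to the constants and to $N_x$. Elliptic regularity gives the $C^1$ bound.\fin

\step{Second step:} Suppose that $w$ is orthogonal to $N_x$, that $m(E_w)=m(B(x,\e))=v$ and that $\eta=\e+\|w\|_{C^1}$ is small. Put $\varphi=w-\av w-\e\psi_x\in H_x$. Then
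\begin{equation}\label{graph}
\frac{P(E_w)-G_v(x)}{n\kappa(x)\e^{n-1}}=\frac12Q(\varphi)+O\big(\eta(\e^2+\|\varphi\|^2)\big).
\end{equation}

\step{Proof of the second step:} Let $J(w)=\int_1^{1+w}j(\e r,y)r^{n-1}dr$. The volume condition says that $\av{J(w)}=0$. Since $J(w)=w+O(\eta|w|)$, we obtain
\begin{equation}\label{mean}
|\av w|\le C\eta\|w\|.
\end{equation}
The set $E_w$ is defined by the function $t-\e(1+w)$. On $\partial E_w$ its differential is $dt-t\zeta$, with $\zeta=dw/(1+w)$. By the coarea formula,
\[
P(E_w)=n\kappa\e^{n-1}\av{\Phi(t,y,\zeta)\,j(t,y)(1+w)^{n-1}},\qquad t=\e(1+w).
\]
For fixed $y$, consider the function of one real variable
\[
f(w)=j(\e(1+w),y)(1+w)^{n-1}-j(\e,y)-(n-1)J(w).
\]
It satisfies
\[
f(0)=0,\qquad f'(0)=\e\,\partial_tj(\e,y)=-\e S+O(\e^2),\qquad f''(w)=-(n-1)+O(\e+|w|).
\]
Using (b) of the first step and $\av{J(w)}=0$, we find
\begin{align*}
\frac{P(E_w)-P(B(x,\e))}{n\kappa\e^{n-1}}&=\av{f(w)+(\Phi-1)j(1+w)^{n-1}}\\
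&=\tfrac12Q(w)-\e\av{Sw}+O\big(\eta(\e^2+\|w\|^2)\big).
\end{align*}
By (\ref{mean}), we may replace $w$ by $w-\av w=\varphi+\e\psi_x$ in the last line, including the error term. The Euler--Lagrange equation of $\psi_x$ gives
\[
\tfrac12Q(\varphi+\e\psi_x)-\e\av{S(\varphi+\e\psi_x)}=\tfrac12Q(\varphi)-\tfrac12q\,\e^2 .
\]
Together with (d) of the first step, this is (\ref{graph}).\fin

\step{Third step:} Let $E_k$ be isoperimetric sets with volumes $v_k\to0$. Along a subsequence, there are $x_k\to x_\infty$, $\e_k\to0$ and $w_k\in C^1(\Sigma_{x_k})$ such that $E_k=E_{w_k}$, with centre $x_k$ and radius $\e_k$, and
\[
m(B(x_k,\e_k))=v_k,\qquad w_k\perp N_{x_k},\qquad\|w_k\|_{C^1}\to0 .
\]

\step{Proof of the third step:} Comparison with balls gives $P(E_k)\le Cv_k^{1-1/n}$, so \cite[Theorem 1.1]{DN} applies. It states that, for $k$ large, $E_k$ is a $C^2$ domain which is geodesically convex for $g$. Moreover, for some $z_k\in M$, the Hausdorff distance between $\partial E_k$ and $\exp^g_{z_k}(\rho_k\Sigma_{z_k})$ is $o(\rho_k)$, where $\kappa(z_k)\rho_k^n=v_k$.

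We may assume that $z_k\to x_\infty$, and work in a chart around $x_\infty$. Put $K=K_{x_\infty}$. The boundaries of the sets $(E_k-z_k)/\rho_k$ converge to $\partial K$ in the Hausdorff distance. The rescaled metrics converge smoothly to a constant one. By convexity, every limit of tangent hyperplanes of these boundaries therefore supports $K$. As $\partial K$ is smooth, the outer normals converge uniformly.

Fix $\delta>0$ small. For $|\xi|\le\delta$, take $x=z_k+\rho_k\xi$ as centre and identify $\Sigma_x$ radially with $\partial K$. The maps $(r,y)\mapsto(\exp_x(\rho_kry)-z_k)/\rho_k$ converge to $\xi+ry$ in $C^1$ on $[0,2]\times\partial K$, uniformly in $\xi$. So, for $k$ large, a geodesic ray from $x$ can cross $\partial E_k$ only transversally and outwards, and hence does so exactly once. By the implicit function theorem, $E_k$ is given by $r<1+w_{k,\xi}(y)$. The function $w_{k,\xi}$ is continuous in $\xi$, and converges in $C^1$, uniformly in $\xi$, to the function $w_\xi$ defined by
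\[
F(x_\infty,\xi+(1+w_\xi)y)=1 .
\]
Note that $w_\xi=-\nabla_yF\cdot\xi+O(|\xi|^2)$.

The maps $\Theta_k(\xi)=\av{w_{k,\xi}\nabla_yF}$, averaged over $\Sigma_x$, thus converge uniformly to a map $\Theta$ with
\[
\Theta(\xi)\cdot\xi=-\av{(\nabla_yF\cdot\xi)^2}+O(|\xi|^3)<0\qquad\text{for }0<|\xi|\le\delta .
\]
By Brouwer's theorem, $\Theta_k$ has a zero $\xi_k$ for $k$ large, and $\xi_k\to0$. Let $x_k=z_k+\rho_k\xi_k$ and define $\e_k$ by $m(B(x_k,\e_k))=v_k$. Then $\e_k/\rho_k\to1$. Since the constants are orthogonal to $N_{x_k}$, the function $w_k=\frac{\rho_k}{\e_k}(1+w_{k,\xi_k})-1$ has the required properties.\fin

\step{Final conclusions:} Given $x\in M$ and $v$ small, choose $\e$ with $m(B(x,\e))=v$. By continuity, there is a constant $b$ with $|b|\le\e\|\psi_x\|_\infty$ such that $w=\e\psi_x+b$ satisfies $m(E_w)=v$. Here $\varphi=0$ and $\eta=O(\e)$, so (\ref{graph}) yields
\[
I(v)\le G_v(x)+Cv^{1+\frac2n}.
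\]
Next apply (\ref{graph}) to the sets of the third step. Now $\eta\to0$, and by Lemma \ref{hil} the term $\frac12Q(\varphi)$ absorbs $O(\eta\|\varphi\|^2)$. Hence
\[
I(v_k)\ge G_{v_k}(x_k)-o(v_k^{1+\frac1n}).
\]
Every sequence $v_k\to0$ has a subsequence for which this holds, so the expansion of $I$ is proved. We also obtain
\begin{equation}\label{comp}
G_{v_k}(x_k)\le G_{v_k}(x)+o(v_k^{1+\frac1n})\qquad\text{for all }x\in M.
\end{equation}

Dividing (\ref{comp}) by $v_k^{1-1/n}$ gives (a). If $x$ minimizes $\kappa$, then $\kappa(x_k)\ge\kappa(x)$, so the leading terms in (\ref{comp}) can be dropped. Dividing by $v_k$ gives (b). Finally, suppose that $\kappa$ is constant or $s\equiv0$, and that $x$ satisfies (a) and (b). Then also $s(x_k)\ge s(x)$, and the second terms can be dropped as well. Since $\kappa(x_\infty)=\kappa(x)$, we get $\cR(x_\infty)\ge\cR(x)$, which is (c).\fin

\section{Proof of Theorem \ref{t2}}

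Multiplying $m$ by a constant changes neither $s$, $\cR$ nor admissibility, so we assume $\kappa_0=\omega_n$. Set $\Lambda=A(n,p)^{-p}$ and, for $p>1$, $a=\frac{n-p}{p-1}$. Thus $a\ge p$ means $p\le\sqrt n$, and $a>1$ means $p<\frac{n+1}2$.

The reverse metric $F(x,-y)$ has the invariants $\kappa$, $-s$ and $\cR$, because its curvatures are $-S(-y)$, $\dot S(-y)$ and $\Ric(-y)$. Changing $u$ into $-u$ shows that (\ref{sob}) holds for $F$ if and only if it holds for the reverse metric. We denote by $B_R$ the Euclidean ball $\{|z|<R\}$, and identify radial functions with functions of $r=|z|$. For a Lipschitz function $u\ge0$, $u\not\equiv0$, we write
\[
X=\|u\|_{p^*},\qquad Y=\|u\|_p,\qquad D=\|F^*(-du)\|_p .
\]
The proof has two steps.

\step{First step:} Suppose that, for some $\gamma>0$ and $C_0\ge0$, the profiles of $F$ and of its reverse satisfy
\begin{equation}\label{prof}
I(\omega_nr^n)\ge n\omega_nr^{n-1}W(r),\qquad W(r)=1-C_0r^\gamma,
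\end{equation}
for small $r$. Then (\ref{sob}) holds with $A=A(n,p)$ and some $B$ in each of the following cases:

\medskip
\noindent(i) $\theta\le\gamma$,

\noindent(ii) $p>1$, $\gamma<a$ and $\frac1\theta\ge\frac1p+\frac1\gamma-\frac1a$,

\noindent(iii) $p>1$ and $\gamma>a$.

\medskip
Fix $r_1>0$ so small that (\ref{prof}) holds on $(0,r_1]$ and $pC_0r_1^\gamma\le\frac12$. Let $U$ be the radially nonincreasing function on $\R^n$ which is equimeasurable with $u$. It vanishes outside a fixed ball. We collect its properties in a lemma.

\begin{lemma}\label{rad}
One has
\begin{equation}\label{ps}
\int_{B_{r_1}}W^p|\nabla U|^pdz\le D^p
\end{equation}
and, for every $R>0$,
\begin{equation}\label{tail}
X^p\le\|U\|^p_{L^{p^*}(B_R)}+C\int_{|z|>R}|z|^{-p}U^pdz .
\end{equation}
Moreover, every nonnegative radial $V\in W^{1,p}(B_R)$ satisfies
\begin{equation}\label{ball}
\Lambda\|V\|^p_{L^{p^*}(B_R)}\le\int_{B_R}|\nabla V|^pdz+CV(R)^pR^{n-p}.
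\end{equation}
\end{lemma}

\step{Proof of Lemma \ref{rad}.} Write $U(r)=u^*(\omega_nr^n)$. The set $\Omega=\{u^*(v+h)<u<u^*(v)\}$ has measure at most $h$. For $t$ between these two levels, $m(\{u>t\})\in[v,v+h]$. The coarea formula and H\"older's inequality give
\[
\big(u^*(v)-u^*(v+h)\big)\inf_{[v,v+h]}I\le\int_\Omega F^*(-du)\,dm\le h^{1-\frac1p}\Big(\int_\Omega F^*(-du)^pdm\Big)^{\frac1p}.
\]
By (\ref{prof}), $U$ is therefore locally Lipschitz on $(0,r_1]$. Raising to the power $p$, dividing by $h^{p-1}$ and summing over finer and finer partitions, we obtain (\ref{ps}).

Since $U$ is nonincreasing, $\omega_n|z|^nU^{p^*}\le X^{p^*}$. This is the distance estimate
\[
|z|^pU(z)^{p^*-p}\le CX^{p^*-p}.
\]
Split $X^p=X^{p-p^*}\int U^{p^*}$ at $|z|=R$. Using $\|U\|_{L^{p^*}(B_R)}\le X$ inside and the distance estimate outside, we get (\ref{tail}). For (\ref{ball}), extend $V$ by $V(R)(2-r/R)_+$ and apply the Euclidean Sobolev inequality.\fin

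\step{Proof of the first step:} It suffices to show that
\begin{equation}\label{goal}
\Lambda X^p\le D^p+CY^\theta(D+Y)^{p-\theta}.
\end{equation}
Indeed, let $u$ be smooth and of any sign. Apply (\ref{goal}) to $u_-$ with $F$, and to $u_+$ with the reverse metric, and add. Since $\|u\|_{p^*}^p\le\|u_+\|_{p^*}^p+\|u_-\|_{p^*}^p$, we get (\ref{goal}) for $u$, with $D=\|F^*(du)\|_p$. If $D\le Y$, then $X\le CY$. Otherwise $\Lambda X^p\le D^p(1+C(Y/D)^\theta)$, and we raise this to the power $\theta/p\le1$. In both cases (\ref{sob}) follows, and it extends to $W^{1,p}(M)$ by density.

Consider case (i). Let $\nu$ be the probability measure $\gamma r_1^{-\gamma}R^{\gamma-1}dR$ on $(0,r_1)$. We have $W(r)^p\ge1-(r/r_1)^\gamma=\nu((r,r_1))$. By (\ref{ps}), Fubini's theorem, (\ref{ball}) and (\ref{tail}),
\[
D^p\ge\int_0^{r_1}\Big(\int_{B_R}|\nabla U|^pdz\Big)d\nu(R)\ge\Lambda X^p-C\int|z|^{\gamma-p}U^pdz .
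\]
As $\theta\le\gamma$ and $\theta\le p$, H\"older's inequality gives
\[
\int|z|^{\gamma-p}U^pdz\le C\int|z|^{\theta-p}U^pdz\le CY^\theta\,\big\||z|^{-1}U\big\|_p^{p-\theta}.
\]
Hardy's inequality on $B_{r_1}$ and (\ref{ps}) bound the last norm by $C(D+Y)$. This proves (\ref{goal}).

In cases (ii) and (iii) we remove the weight by a radial change of variable; for $W=1$, compare Ioku \cite{Io}. For $R\le r_1$, define an increasing bijection $h:(0,R]\to(0,2^{1/a}R]$ by
\[
h(r)^{-a}=\tfrac12R^{-a}+a\int_r^Rt^{-a-1}W(t)^{-\frac p{p-1}}dt,
\]
and set $V(h(r))=U(r)$. Since $a+1=\frac{n-1}{p-1}$ and $W\le1$,
\[
h^{n-1}(h')^{1-p}=r^{n-1}W^p,\qquad h^{n-1}h'\ge(h/r)^{n+a}r^{n-1}.
\]
From $W^{-p/(p-1)}\le1+Ct^\gamma$, we get
\[
\Big(\frac rh\Big)^a\le1-\frac12\Big(\frac rR\Big)^a+Cr^a\int_r^Rt^{\gamma-a-1}dt .
\]
If $\gamma<a$, put $\mu=\frac{a\gamma}{a-\gamma}$. By Young's inequality, the last term is at most $Cr^\gamma\le\frac12(r/R)^a+CR^\mu$. If $\gamma>a$, it is at most $CR^\gamma(r/R)^a$, which is below $\frac12(r/R)^a$ for $R$ small. So $(r/h)^a\le1+C\chi$, where $\chi=R^\mu$ in case (ii), and $\chi=0$ in case (iii) for $R$ small.

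Now apply (\ref{ball}) to $V$ on $B_{h(R)}$, and use (\ref{ps}), (\ref{tail}) and $\omega_nR^nU(R)^p\le Y^p$. The result is
\[
\Lambda X^p\le D^p+C\chi X^p+C(Y/R)^p .
\]
In case (iii), a fixed small $R$ gives (\ref{goal}) with $\theta=p$. In case (ii), take $R=r_1\big(\frac Y{D+Y}\big)^{p/(\mu+p)}$ and use the ordinary Sobolev inequality $X\le C(D+Y)$. This gives (\ref{goal}) with $\frac1\theta=\frac1p+\frac1\mu=\frac1p+\frac1\gamma-\frac1a$. The right-hand side of (\ref{goal}) does not decrease when $\theta$ decreases, so the smaller values of $\theta$ follow.\fin

\medskip
For $p>1$, let $U_\e(z)=c_{n,p}\,\e^{-\frac{n-p}p}(1+|z/\e|^{\frac p{p-1}})^{-\frac{n-p}p}$ be the extremals of \cite{Au} and \cite{Ta}, normalized by $\|U_\e\|_{p^*}=1$. Then $\|\nabla U_\e\|_p^p=\Lambda$.

\step{Second step:} One has $A_{opt}\ge A(n,p)$. Moreover, suppose that $p>1$ and that (\ref{sob}) holds with $A=A(n,p)$. Then there is $r_2>0$ such that, for all $x\in M$ and $0<2\e\le R\le r_2$,
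\begin{equation}\label{test}
\int_{B_R}\big(|s(x)|\,|z|-C|z|^2\big)|\nabla U_\e|^pdz\le C\Big(\kappa(x)-\kappa_0+\Big(\frac\e R\Big)^a+\|U_\e\|_{L^p(B_R)}^\theta\Big).
\end{equation}

\step{Proof of the second step:} After reversing $F$ if necessary, we have $s(x)\le0$. Let $t$ be the distance from $x$ and define $r=r(t)$ by $m(B(x,t))=\kappa(x)r^n$. By (d) of the first step of Section 2,
\[
r'(t)=\frac{P(B(x,t))}{n\kappa(x)r^{n-1}}=1+\frac{s(x)}nr+O(r^2).
\]
Take $r_2$ small, and let $u=f(r)$, where $f$ is Lipschitz, nonincreasing and zero for $r\ge r_2$. Then $F^*(-du)=|f'(r)|\,r'(t)$. With $k=\kappa(x)/\omega_n$ and Euclidean norms of $f$,
\[
X=k^{\frac1{p^*}}\|f\|_{p^*},\quad Y=k^{\frac1p}\|f\|_p,\quad
D^p=k\int\Big(1-\frac pn|s(x)|\,|z|+O(|z|^2)\Big)|\nabla f|^pdz .
\]
Choose $x$ with $k=1$, and concentrate an almost extremal $f$ by dilation. This shows that $A_{opt}\ge A(n,p)$.

For general $x$, take $f=(U_\e-U_\e(R))_+$. Since $U_1$ decays like $|z|^{-a}$,
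\[
\|f\|_{p^*}^{p^*}\ge\int_{B_R}U_\e^{p^*}dz-p^*U_\e(R)\int_{\R^n}U_\e^{p^*-1}dz\ge1-C(\e/R)^a .
\]
Also $D^p\le k\Lambda(1-\frac p{n\Lambda}T)$, where $T$ is the left-hand side of (\ref{test}). Note that $T$ is bounded. Inequality (\ref{sob}) and the concavity of $t\mapsto t^{\theta/p}$ now give
\[
1-C(\e/R)^a\le k^{\frac\theta n}\Big(1-\frac\theta{n\Lambda}T\Big)+C\|U_\e\|_{L^p(B_R)}^\theta ,
\]
and (\ref{test}) follows.\fin

\step{Final conclusions:} By Theorem \ref{t1}, the profiles of $F$ and of its reverse satisfy
\[
\frac{I(\omega_nr^n)}{n\omega_nr^{n-1}}\ge\min_M\Big(1+c(\kappa-\kappa_0)-\frac{|s|}nr\Big)-Cr^2 .
\]
So (\ref{prof}) always holds for $0<\gamma\le1$. Case (i) gives (\ref{sob}) for $\theta=1$ and $A=A(n,p)$, and hence for every $\theta$ and every $A>A(n,p)$. With the second step, this shows that $A_{opt}=A(n,p)$ and that $\theta=1$ is admissible.

We next prove the other positive assertions. If (\ref{crit}) holds with $1<\theta\le2$, Young's inequality gives $\frac{|s|}nr\le c(\kappa-\kappa_0)+Cr^\theta$. Then (\ref{prof}) holds with $\gamma=\theta$ and case (i) applies. This proves the sufficiency in (a) and the first part of (b). If $s\equiv0$ and $\cR<0$ on $\{\kappa=\kappa_0\}$, then $G_v\ge n\kappa_0^{1/n}v^{1-1/n}+cv^{1+1/n}$ on $M$ for $v$ small. So (\ref{prof}) holds with $C_0=0$ and $\gamma=p$, which completes (b). The powers $\theta>1$ listed in (c) are obtained from case (ii) with $\gamma=1$ if $1<a<p$, from case (ii) with $\gamma<1$ close to $1$ if $a=1$, and from case (iii) with $\gamma=1$ if $a<1$.

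It remains to prove necessity. Let $\theta>1$ be admissible. At infinity, $r^{n-1}|U_1'|^p$ and $r^{n-1}U_1^p$ are comparable to $r^{-a-1}$ and $r^{p-a-1}$, respectively. Therefore $\int_{B_R}|z||\nabla U_\e|^pdz\ge c\e$, and
\begin{equation}\label{lp}
\|U_\e\|_{L^p(B_R)}^p\le C\begin{cases}\e^p&\text{if }a>p,\\ \e^p\log(R/\e)&\text{if }a=p,\\ \e^aR^{p-a}&\text{if }a<p.\end{cases}
\end{equation}

Suppose that $p^2<n$ and $\theta\le2$. Then $a>p\ge\theta$, so that
\[
\int_{B_R}|z|^2|\nabla U_\e|^pdz\le C\int_{\R^n}|z|^\theta|\nabla U_\e|^pdz\le C\e^\theta .
\]
Taking $R=r_2$ in (\ref{test}), we find $|s(x)|\e\le C(\kappa(x)-\kappa_0+\e^\theta)$ for all $x\in M$ and $\e\le r_2/2$. Where $s(x)\neq0$, choose $\e=(c|s(x)|)^{1/(\theta-1)}$ with $c$ small. This gives (\ref{crit}) and completes (a).

Finally, let $\kappa$ be constant and fix $x$ with $s(x)\ne0$. After decreasing $r_2$, (\ref{test}) reads
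\begin{equation}\label{last}
c\e\le\int_{B_R}|z||\nabla U_\e|^pdz\le C(\e/R)^a+C\|U_\e\|_{L^p(B_R)}^\theta .
\end{equation}
If $a\ge p$, take $R=r_2$. By (\ref{lp}) the right-hand side is $o(\e)$, so no $\theta>1$ is admissible. If $1<a<p$, take $R=L\e^{1-1/a}$, with $L$ so large that $C(\e/R)^a\le c\e/2$. Then (\ref{lp}) and (\ref{last}) give $\e\le C\e^{\theta(1+\frac1p-\frac1a)}$ for $\e$ small, whence $\frac1\theta\ge1+\frac1p-\frac1a$. If $a=1$ and $\theta=p$, take $R=r_2$. The integral in (\ref{last}) is then at least $c\e\log(1/\e)$, while the right-hand side is $O(\e)$. So $\theta=p$ is not admissible, and (c) is proved.\fin

\end{document}
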